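# Optimal nonparametric inference of quantile curves under physical dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates of simultaneous confidence bands and of $\mathcal L^2$ specification tests for a quantile curve of a nonstationary time series. The only assumption on the dependence is that the $\mathcal L^p$ physical dependence measure of the observations is $O(k^{-a})$, and every $a>1/2$ is covered. Summability ($a>1$) makes the sample mean root-$n$ consistent, but it does not suffice for quantiles. For $a<1+1/(2p)$ no quantile estimator is uniformly root-$n$ consistent, even for stationary series with smooth densities, and the sample quantile is slower than a smoothed one by a power of $n$. Bands and tests have thresholds of their own. For twice differentiable curves, Lipschitz densities and $p=4$, the independent-data rates $(\log n/n)^{2/5}$ and $n^{-4/9}$ are attainable above $a=9/8$ and $a=17/14$, respectively, and unattainable below. The optimal procedures need no conditional densities, local stationarity or long-run variance estimates. All exponents are exact; in some regimes the logarithmic factors are left open.

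## 1. Introduction

A confidence band or a specification test for a smooth curve is judged by the size of the departures that it can resolve. For independent data and a curve with $m$ derivatives, the best band has width of order $(\log n/n)^{m/(2m+1)}$, and the best test detects $\mathcal L^2$ departures of order $n^{-2m/(4m+1)}$; see Stone (1982), Ingster (1993) and Tsybakov (2009). Much less is known about how much serial dependence these rates can tolerate, or about what replaces them when they fail.

This paper answers both questions for quantile curves. We observe

$$X_i=G_i(\mathcal F_i),\qquad \mathcal F_i=(\ldots,\varepsilon_{i-1},\varepsilon_i),\qquad i=1,\ldots,n, \tag{1}$$

where the $\varepsilon_i$ are i.i.d. and the measurable functions $G_i$ may depend on $n$. The $\alpha$th quantile of $X_i$ is $Q(t_i)$, where $t_i=i/n$ and $Q$ is smooth. Such curves describe, for instance, trends in climate extremes.

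Our starting point is Zhou (2010), who constructed a simultaneous confidence band (SCB) and an integrated squared difference test (ISDT) for $Q$ under local stationarity. His test detects local alternatives of size $n^{-4/9}$. His Remark 1 concludes that weak dependence does not harm the optimal rate, and adds that long memory does. Weak dependence there refers to the conditional distribution function of $X_i$ and its first three derivatives, with geometric decay for the distribution function. Conditions on conditional densities also underlie Wu (2005b), Zhou and Wu (2009) and Wu and Zhou (2017). For a mean, one only needs to control the dependence of the observations themselves [Wu (2005a)].

Several other sufficient conditions are available for empirical distributions and quantiles. Dedecker and Prieur (2007), Berkes, Hörmann and Schauer (2009) and Wendler (2011) combine a regular marginal law with sufficiently fast polynomial decay. Phandoidaen and Richter (2021) use a Lipschitz condition on a conditional distribution function. Zhai, Cheng and Wu (2026) assume that the indicators $I\{X_i\le x\}$ have summable dependence measures. If the $\mathcal L^p$ dependence measure of $X_i$ is $O(k^{-a})$, the standard transfer to indicators gives this for $a>2+2/p$.

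Lower bounds concern mostly means. Hall and Hart (1990) and Wang (1996) treat long-memory noise. Marteau and Sapatinas (2016) show that arbitrary correlation can make testing as hard as estimation. Jirak and Wu (2026) give lower bounds for Studentization over physical dependence classes. Brock and Nagler (2026) note that least favorable dependence structures are generally unknown in nonstationary problems. We know of no minimax theory for quantiles under physical dependence.

We obtain matching upper and lower bounds for all $a>1/2$. They show that dependence acts through three mechanisms.

* A slow perturbation confined to a small neighborhood of the quantile is small in $\mathcal L^p$ but has a large effect on the indicators. This slows every form of inference when $a<1+1/(2p)$.
* A rare and long excursion of the noise can look like a bump of the curve. This affects bands.
* Causal noise can have exactly the law of a random smooth trend plus noise. This affects tests.

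The upper bounds show that there is no further obstruction. They rest on a conditional $\mathcal L^1$ coupling inequality for smoothed scores, which takes the place of a Bahadur representation. The lower bounds rest on an embedding of Gaussian experiments into the quantile model.

Section 2 defines the scores and the dependence measure, and Section 3 states the results. The procedures are described in Section 4. Section 5 gives an example on which the sample quantile is not optimal. All proofs are in Section 6.

## 2. Preliminaries

Write $\|V\|_p=(\mathbb E|V|^p)^{1/p}$ for a random variable, and $|g|_2$, $|g|_\infty$ for the norms of a function on $[0,1]$. For $s\ge1$, let $s_-$ be the largest integer below $s$. The Hölder ball $\mathcal H(s,L)$ consists of the functions whose derivatives of orders $0,\ldots,s_-$ are bounded by $L$, the last one being Hölder continuous with exponent $s-s_-$ and constant $L$.

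Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the problem. We write $x_n\approx y_n$ if $x_n/y_n$ lies between two fixed powers of $\log n$. All statements are for sufficiently large $n$.

### 2.1. Smoothed quantile scores

Fix $\alpha\in(0,1)$ and $r\ge2$. Let $\Psi\in\mathcal C^\infty(\mathbb R)$ equal $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\int u^j\Psi'(u)\,du=0$ for $1\le j<r$. For a bandwidth $h$, a curve $q$ and a block $I$ of consecutive indices, put

$$S_i(x)=\Psi\Big(\frac{x-X_i}{h}\Big)-\alpha,\qquad Y_I(q)=\frac1{|I|}\sum_{i\in I}S_i(q(t_i)).$$

Scores of this kind were used by Horowitz (1998). For independent data, smoothing improves quantile estimates only at second order [Azzalini (1981), Falk (1984)].

### 2.2. The dependence measure

Let $X^*_{i,k}$ be obtained from $X_i$ by replacing $\varepsilon_{i-k}$ with an independent copy. The physical dependence measure of Wu (2005a) is

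$$\delta_p(k)=\max_{i\le n}\|X_i-X^*_{i,k}\|_p .$$

Summability of $\delta_p(k)$ is the usual meaning of short-range dependence in this framework.

## 3. Main results

### 3.1. Assumptions

Fix $2\le p<\infty$, $a>1/2$, $r\ge2$, $m\ge1$ and an error probability $\beta\in(0,1/2)$. Fix also $L\ge L_0$, where $L_0$ depends only on $\alpha$ and $r$. Let $F_i$ be the distribution function of $X_i$. The class $\mathcal P_n$ consists of all processes (1), with curves $Q$, that satisfy the following conditions.

**(A1)** $\|X_i\|_p<\infty$, and $\delta_p(k)\le Lk^{-a}$ for $k\ge1$.

**(A2)** $F_i\in\mathcal H(r,L)$, $F_i(Q(t_i))=\alpha$, and $|F_i(Q(t_i)+x)-\alpha|\ge\min(|x|,1)/L$ for all $x$.

**(A3)** $Q\in\mathcal H(m,L)$.

Condition (A2) concerns only the marginal laws, and $r=2$ means a Lipschitz density. Nothing other than $Q$ has to vary smoothly in time.

The rates are expressed through

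$$\gamma=a-\frac12,\qquad a_*=1+\frac1{2p},\qquad \theta=\frac{1+1/p}{\gamma},\qquad \tau=\frac{1+1/(pr)}{\gamma}$$

and three exponents, one for each mechanism in the Introduction:

$$\lambda=\max\Big\{2,\ 2+\frac{\theta-2}{r},\ \tau\Big\},\qquad \lambda_B=\tau+\frac1{pm\gamma},\qquad \lambda_T=\frac{\lambda+2\gamma\tau}{1+2\gamma}. \tag{2}$$

The maximum equals its first entry for $a\ge a_*$, its second for $1\le a\le a_*$, and its third for $a\le1$. Note that $\tau\le\lambda_T\le\lambda$, and that $\theta>2$ exactly when $a<a_*$.

### 3.2. A constant quantile

Let $R_n^0$ be the infimum of all $x$ for which some estimator satisfies $\mathbb P(|\hat Q-Q|>x)\le\beta$ for every member of $\mathcal P_n$ with $G_i\equiv G$ and constant $Q$.

**Theorem 1.** *If $a\notin\{1,a_*\}$, then $R_n^0\asymp n^{-1/\lambda}$. At the two excluded values, $R_n^0\approx n^{-1/\lambda}$.*

For $a>1$ and bounded second moments, the sample mean has variance $O(1/n)$. In the range $1<a<a_*$ a quantile is therefore harder to estimate than the mean, however large the fixed smoothness $r$ is.

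Theorem 1 says that $\rho^{-\lambda}$ consecutive observations are needed to learn a quantile to accuracy $\rho$. At that accuracy, a curve in $\mathcal H(m,L)$ has about $\rho^{-1/m}$ free pieces. This explains the form of the next two results.

### 3.3. Simultaneous confidence bands

Let $R_n^B$ be the infimum of all $x$ for which some band $\hat Q\pm x$ contains the whole curve $Q$ with probability at least $1-\beta$ throughout $\mathcal P_n$.

**Theorem 2.** *For every $a>1/2$,*

$$R_n^B\approx n^{-1/\{\max(\lambda,\lambda_B)+1/m\}}.$$

*If $\lambda>\lambda_B$ and $a\ne a_*$, then $R_n^B\asymp(\log n/n)^{1/(\lambda+1/m)}$.*

### 3.4. Integrated squared difference tests

Let $\mathcal Q$ be the span of fixed functions $g_1,\ldots,g_d\in\mathcal H(m,C)$, which we take to be orthonormal. We test $H_0:Q\in\mathcal Q$. The case $d=0$ is the simple hypothesis $Q\equiv0$. Any other simple hypothesis reduces to it by subtracting the hypothesized curve from the data.

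Let $R_n^T$ be the infimum of all $x$ for which some test has, throughout $\mathcal P_n$, level at most $\beta$ and power at least $1-\beta$ whenever $\inf_{q\in\mathcal Q}|Q-q|_2\ge x$.

**Theorem 3.** *For every $a>1/2$,*

$$R_n^T\approx n^{-1/\{\max(\lambda-1/(2m),\,\lambda_T)+1/m\}}.$$

*If $\lambda-1/(2m)\ge\lambda_T$ and $a\ne a_*$, then $R_n^T\asymp n^{-1/\{\lambda+1/(2m)\}}$.*

Solving the inequalities between the exponents shows when the independent-data rates survive.

**Corollary 1.** *Put*

$$a_B=\max\Big\{a_*,\ 1+\frac1{2pr}+\frac1{2pm}\Big\},\qquad a_T=\max\Big\{a_*,\ \frac{4m+2m/(pr)}{4m-1}\Big\}.$$

*Then $R_n^B\asymp(\log n/n)^{m/(2m+1)}$ for $a>a_B$, and $R_n^T\asymp n^{-2m/(4m+1)}$ for $a>a_T$. Below its threshold, each rate is slower by a positive power of $n$.*

The values $m=r=2$ and $p=4$ correspond to the smoothness and the moment order in the testing theorem of Zhou (2010). They give $a_B=9/8$ and $a_T=17/14$. For $a\le1$ we have $\lambda_T=\lambda$, so the gain of $1/(2m)$ that tests usually enjoy disappears.

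**Remark 1.** The upper bounds use (A1) only through (7) below, which is causal $\mathcal L^p$ near-epoch dependence of order $\gamma$. The three theorems therefore hold for that larger class as well. The upper bounds also remain valid if (A1) is imposed on the observations truncated at a large constant, because the scores do not see the truncation. Heavy tails are thus allowed.

**Remark 2.** The lower bounds that involve $\lambda$ alone use processes $G(t_i,\mathcal F_i)$ with $G$ Lipschitz in $t$ and bounded conditional densities, uniformly in $n$. Hence neither local stationarity nor a bounded conditional density restores the classical rates when $a<a_*$. The lower bounds that involve $\lambda_B$ and $\lambda_T$ use the full freedom of (1). We do not claim that these two exponents are sharp within the locally stationary subclass.

## 4. Implementation

Each procedure has a target accuracy $\rho$ and uses $h=\rho^{1/r}$. Put $\ell_n=\log^2n$ if $a\in\{1,a_*\}$, and $\ell_n=1$ otherwise. The tuning and the constants $M,M_0$ depend on the parameters of the class. The procedures are uniformly valid and rate optimal, but we claim neither adaptivity nor asymptotically exact levels.

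### 4.1. The estimate of a constant quantile

Take $\rho=(\ell_n/n)^{1/\lambda}$ and minimize $|n^{-1}\sum_iS_i(x)|$ over $x\in\rho\mathbb Z\cap[-L,L]$.

### 4.2. The band

We invert local tests, as in Dümbgen and Johns (2004), and use medians of block means [see Lugosi and Mendelson (2019)].

1. Take
$$\rho=\max\Big\{\Big(\frac{\ell_n\log n}{n}\Big)^{1/(\lambda+1/m)},\ \Big(\frac{(\log n)^{1+1/(p\gamma)}}{n}\Big)^{1/(\lambda_B+1/m)}\Big\}.$$
Let $K=\lceil\rho^{-1/m}\rceil$ and $J_0=\lceil8m^2\rceil$. Let $J$ be the smallest odd integer above $(m+2)\log_2n$.
2. Split $[0,1]$ into $K$ equal windows, and each window into $J_0$ equal cells. In each cell choose $J$ blocks of $k=\lfloor n/(3KJJ_0)\rfloor$ observations, separated by gaps of $k$ observations.
3. On a window with left endpoint $t_*$, the candidates are the polynomials $P(t)=\sum_{0\le l<m}c_l\{K(t-t_*)\}^l$ with $c_l\in\rho\mathbb Z\cap[-L,L]$. For each cell, compute the median of $Y_I(P)$ over its blocks. Let $\hat Q$ be a candidate that minimizes the largest absolute median.
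4. Report $\hat Q\pm M\rho$.

### 4.3. The test

1. Put $\lambda'=\max\{\lambda-1/(2m),\lambda_T\}$. Take $\rho=(\ell_n/n)^{1/(\lambda'+1/m)}$, $k=\lceil n\rho^{1/m}\rceil$ and $K=\lfloor n/k\rfloor$.
2. With $I_j=\{(j-1)k+1,\ldots,jk\}$, define
$$T_n(q)=\frac1K\sum_{j=3}^KY_{I_{j-2}}(q)\,Y_{I_j}(q). \tag{3}$$
3. Compute the band of Section 4.2, with its own tuning, at coverage $1-\beta/2$. Accept $H_0$ if some $q\in\mathcal Q$ lies in the band and satisfies $T_n(q)\le M_0\rho^2$.

Statistic (3) is an ISDT in which each square is replaced by a product over two separated blocks. This removes the centering term, and with it the long-run variance.

## 5. An example

Let $x_0=\min(\alpha,1-\alpha)/2$. Fix a $\mathcal C^\infty$ distribution function $F_0$ with compactly supported density and $F_0(x)=\alpha+x$ for $|x|\le x_0$. Fix a $\mathcal C^\infty$ function $0\le\kappa\le1$ that is supported on $[-x_0,x_0]$ and equals $1$ on $[-x_0/2,x_0/2]$. For scales $h_0,\ldots,h_J\in(0,1]$ and small $u=(u_0,\ldots,u_J)$, put

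$$F(x\mid u)=F_0(x)+\sum_{j=0}^Ju_j\,\kappa(x/h_j).$$

Let $\varepsilon_i=(U_i,Z_i,Z_i')$ have independent components, with $U_i$ uniform on $(0,1)$ and $Z_i,Z_i'$ standard normal. All our least favorable processes have the form

$$X_i=F^{-1}(U_i\mid u_{i0},\ldots,u_{iJ}), \tag{4}$$

where the $u_{ij}$ are functions of $(Z_l,Z'_l)_{l\le i}$.

**Proposition 1.** *Let $a<a_*$. Take $J=0$, $h_0=n^{-1/\theta}$ and $u_{i0}=c_1h_0\sin(n^{-1/2}\sum_{l=0}^{n-1}Z_{i-l})$, with $c_1$ a small constant. Then (4) is a stationary member of $\mathcal P_n$ with marginal law $F_0$. With probability bounded away from zero, its sample quantile errs by at least $cn^{-1/\theta}$.*

Since $\theta>\lambda$ for $a<a_*$, the sample quantile misses the rate of Theorem 1 by a power of $n$. In this example, mass drifts slowly back and forth across the quantile. The indicator registers all of that drift, while a score smoothed at a coarser scale registers little of it.

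## 6. Proofs

Throughout, $h=\rho^{1/r}$. By (A2) and Taylor's formula, uniformly for $x$ in a bounded set,

$$\mathbb ES_i(x)=F_i(x)-\alpha+O(\rho)=c_i(x)\{x-Q(t_i)\}+O(\rho),\qquad c\le c_i(x)\le L. \tag{5}$$

### 6.1. Coupling inequalities

Let $\mathcal S_h$ be the set of functions $\psi:\mathbb R\to[-1,1]$ that have Lipschitz constant at most $1/h$ and are constant on each side of some interval $[q-h,q+h]$. As functions of $X_i$, the scores are bounded multiples of members of $\mathcal S_h$. Put

$$\omega(x)=\min\{x^{p/(p+1)},\,h^{-1/p}x\}.$$

**Lemma 1.** *If $X'$ has a density bounded by $L$ and $\psi\in\mathcal S_h$, then $\mathbb E|\psi(X)-\psi(X')|\lesssim\omega(\|X-X'\|_p)$ for every $X$.*

*Proof.* Let $x=\|X-X'\|_p$. If $x\ge h^{1+1/p}$, put $t=x^{p/(p+1)}\ge h$. Then $\psi(X)=\psi(X')$ unless $|X'-q|\le2t$ or $|X-X'|>t$. This event has probability at most $4Lt+(x/t)^p=(4L+1)t$. This case is the usual argument for indicators [cf. Dedecker and Prieur (2007)].

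If $x<h^{1+1/p}$, use

$$|\psi(X)-\psi(X')|\le h^{-1}|X-X'|\,I\{|X'-q|\le2h\}+2I\{|X-X'|>h\}.$$

By Hölder's and Markov's inequalities, the expectation is at most $Ch^{-1/p}x+2h(x/h^{1+1/p})^p\lesssim h^{-1/p}x$. ∎

Define

$$v_k=\rho\,(\ell_n\rho^{-\lambda}/k)^{\min(\gamma,1/2)},\qquad w_k=h^{-1/p}k^{-\gamma}=\rho\,(\rho^{-\tau}/k)^\gamma .$$

**Lemma 2.** *Let $I=\{e+1,\ldots,e+k\}$ and $Y=k^{-1}\sum_{i\in I}\psi_i(X_i)$ with $\psi_i\in\mathcal S_h$. Let $\tilde Y$ be obtained by replacing all $\varepsilon_l$, $l\le e-k$, with independent copies. Then $\|Y-\mathbb EY\|_2\lesssim v_k$. Moreover, there is an $\mathcal F_{e-k}$-measurable variable $W_I$, not depending on the $\psi_i$, such that*

$$\mathbb E(|Y-\tilde Y|\mid\mathcal F_{e-k})\le W_I,\qquad\|W_I\|_p\lesssim w_k. \tag{6}$$

*Proof.* Let $X_i^{(l)}$ be $X_i$ with all innovations up to time $i-l$ replaced. The variables

$$\mathbb E(X_i\mid\varepsilon_{i-j},\ldots,\varepsilon_i)-\mathbb E(X_i\mid\varepsilon_{i-j+1},\ldots,\varepsilon_i),\qquad j\ge l,$$

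are martingale differences with $\mathcal L^p$ norms at most $\delta_p(j)$. Burkholder's inequality gives

$$\|X_i-X_i^{(l)}\|_p\lesssim\Big(\sum_{j\ge l}\delta_p(j)^2\Big)^{1/2}\lesssim l^{-\gamma}. \tag{7}$$

Put $V_{i,l}=\{\mathbb E(|X_i-X_i^{(l)}|^p\mid\mathcal F_{i-l})\}^{1/p}$. Given $\mathcal F_{i-l}$, the variable $X_i^{(l)}$ has law $F_i$. Applying Lemma 1 conditionally,

$$\mathbb E\big(|\psi_i(X_i)-\psi_i(X_i^{(l)})|\ \big|\ \mathcal F_{i-l}\big)\le C\omega(V_{i,l}). \tag{8}$$

Thus (6) holds with $W_I=Ch^{-1/p}k^{-1}\sum_{i\in I}V_{i,i-e+k}$.

For the variance we use a dyadic decomposition, in the spirit of Peligrad and Utev (2005). Let $\zeta_i=\psi_i(X_i)-\mathbb E\psi_i(X_i)$ and $\mathbb E_j=\mathbb E(\cdot\mid\mathcal F_j)$. Since $p\ge2$, (7) and (8) give

$$\|\mathbb E_{i-l}\zeta_i\|_2\lesssim e_l:=\min\{l^{-1/\theta},\,h^{-1/p}l^{-\gamma}\}.$$

Let $k'$ be the power of two in $[k,2k)$, and write

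$$\zeta_i=(\zeta_i-\mathbb E_{i-1}\zeta_i)+\sum_{l=1,2,4,\ldots,k'/2}(\mathbb E_{i-l}\zeta_i-\mathbb E_{i-2l}\zeta_i)+\mathbb E_{i-k'}\zeta_i .$$

The first terms are martingale differences. For fixed $l$, the middle terms are orthogonal when their indices differ by at least $l$. The triangle inequality handles the last terms. Hence

$$\|Y-\mathbb EY\|_2\lesssim k^{-1/2}\Big(1+\sum_{l=1,2,4,\ldots,k'}l^{1/2}e_l\Big).$$

If $a>a_*$, the bracket is $O(1)$. If $1<a<a_*$, the summands grow geometrically up to $l\asymp h^{-\theta}$ and then decay geometrically, so the bracket is $O(h^{1-\theta/2})$. If $a<1$, it is $O(h^{-1/p}k^{1/2-\gamma})$. At $a=a_*$ and $a=1$ it is $O(\log n)$ and $O(h^{-1/p}\log n)$, respectively. In every case the bound is $O(v_k)$. ∎

### 6.2. Upper bounds

*Upper bound in Theorem 1.* By Lemma 2, the average $\bar S(x)=n^{-1}\sum_iS_i(x)$ has standard deviation $O(\rho)$. At the grid point nearest to $Q$, (5) gives $|\bar S|\le M_1\rho$ with probability $1-O(M_1^{-2})$.

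Consider a grid point at distance between $j\rho$ and $(j+1)\rho$ from $Q$, where $j\ge M$ and $M/M_1$ is large. By (5) and Chebyshev's inequality, the same event has probability $O(j^{-2})$ there. Summing over $j$ gives $\mathbb P(|\hat Q-Q|>M\rho)\lesssim M_1^{-2}+M^{-1}$. ∎

*Upper bound in Theorem 2.* The choices in Section 4.2 give

$$k\gtrsim\max\{\ell_n\rho^{-\lambda},\ (\log n)^{1/(p\gamma)}\rho^{-\lambda_B}\}.$$

Therefore $v_k\lesssim\rho$ and $(w_k/\rho)^p\lesssim1/(KJ)$. There are $KJJ_0$ blocks. By (6), the event $\Omega=\{\max_IW_I\le M_1\rho/64\}$ has probability $1-O(M_1^{-p})$. This event does not depend on the candidate polynomial.

Fix a candidate $P$ and a cell. Call a block $I=\{e+1,\ldots,e+k\}$ *bad* if $W_I\le M_1\rho/64$ and $|Y_I(P)-\mathbb EY_I(P)|>M_1\rho$. The coupled version of $Y_I(P)$ has the same law and is independent of $\mathcal F_{e-k}$. For large $M_1$, Lemma 2 therefore gives

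$$\mathbb P(I\text{ is bad}\mid\mathcal F_{e-k})\le CM_1^{-2}+1/32\le1/16 .$$

The status of the earlier blocks of the cell is determined by $\mathcal F_{e-k}$. The probability that at least half of the blocks are bad is thus at most $2^J16^{-J/2}\le n^{-m-2}$. Since $\rho\ge n^{-1/2}$, there are $O(n^{(m+3)/2})$ pairs of a cell and a candidate.

For large $M_1$, the following then holds with probability at least $1-\beta$: every cell median of every candidate lies within $M_1\rho$ of the range of the corresponding block expectations. We work on this event.

Rounding the Taylor polynomial of $Q$ gives a candidate $P_0$ with $|P_0-Q|\le C\rho$ on the window. By (5), its criterion is at most $(C+M_1)\rho$.

Suppose that a candidate $P$ differs from $Q$ by more than $M\rho$ somewhere on the window. By Markov's inequality for polynomials, $|P-P_0|$ is at least half of its maximum on an interval of length $1/(4m^2K)$. This interval contains a cell. On that cell, $P-Q$ has constant sign and modulus at least $(M/2-C)\rho$. By (5), the criterion of $P$ is at least $(cM-C-M_1)\rho$. For large $M$, such a $P$ is not selected. ∎

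For the test, use the notation of Section 4.3. We have $K\asymp\rho^{-1/m}$ and $k\ge\ell_n\rho^{-\lambda'}$, so

$$v_k^2\lesssim\rho^2K^{1/2},\qquad w_k\lesssim\rho,\qquad v_kw_k\lesssim\rho^2. \tag{9}$$

Indeed, if $a<1$, then $\lambda'=\lambda=\tau$ and $v_k,w_k\le\rho$. Otherwise $v_k\le\rho^{1+(\lambda'-\lambda)/2}$ and $w_k\le\rho^{1+\gamma(\lambda'-\tau)}$. The three claims then follow from $\lambda'\ge\lambda-1/(2m)$, $\lambda'\ge\tau$ and $\lambda'\ge\lambda_T$, in that order.

**Lemma 3.** *Let $Y_j$ and $Y_j'$ be averages over $I_j$ as in Lemma 2, formed from two arrays in $\mathcal S_h$. Denote their means by $\mu_j,\mu_j'$, and put $|\mu|^2=K^{-1}\sum_j\mu_j^2$. Then*

$$\mathbb E\Big|\frac1K\sum_{j=3}^K(Y_{j-2}Y'_j-\mu_{j-2}\mu'_j)\Big|\lesssim\rho\,(\rho+|\mu|+|\mu'|).$$

*Proof.* Couple each block as in Lemma 2, using a separate copy of the innovations for each block. Write

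$$Y_{j-2}Y'_j-\tilde Y_{j-2}\tilde Y'_j=Y_{j-2}(Y'_j-\tilde Y'_j)+(Y_{j-2}-\tilde Y_{j-2})\tilde Y'_j .$$

In the first term, $Y_{j-2}$ is $\mathcal F_{(j-2)k}$-measurable, so (6) and the Cauchy–Schwarz inequality apply. The two factors of the second term are independent. The $\mathcal L^1$ norm of the difference is therefore $O\{w_k(v_k+|\mu_{j-2}|+|\mu'_j|)\}$.

The product $\tilde Y_{j-2}\tilde Y'_j$ has independent factors. Its mean is $\mu_{j-2}\mu'_j$, and its variance is $O\{v_k^4+v_k^2(\mu_{j-2}^2+\mu_j'^2)\}$. Products whose indices differ by at least four are independent. Their average thus has standard deviation $O\{K^{-1/2}v_k(v_k+|\mu|+|\mu'|)\}$. Now use (9). ∎

Let $\mu_j(q)=\mathbb EY_{I_j}(q)$ and $\bar T(q)=K^{-1}\sum_{j\ge3}\mu_{j-2}(q)\mu_j(q)$.

**Lemma 4.** *If $D=q-Q\in\mathcal H(m,C)$ and $|D|_2\ge M\rho$ with $M$ large, then $\bar T(q)\gtrsim|D|_2^2$ and $|\mu(q)|\lesssim|D|_2$.*

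*Proof.* Compare $D$ with its Taylor polynomials on intervals of length $B$, and use the equivalence of norms on polynomials of fixed degree. This gives $|D'|_2\lesssim B^{-1}|D|_2+B^{m-1}$. With $B\asymp|D|_2^{1/m}$ we obtain $|D'|_2\lesssim|D|_2^{1-1/m}$.

Put $b=k/n\asymp\rho^{1/m}$ and $D_j=D(jb)$. Let $o_j$ be the oscillation of $D$ on $[(j-3)b,(j+1)b]\cap[0,1]$, for $3\le j\le K$. These intervals cover $[0,1]$ with bounded overlap, and

$$K^{-1}\sum_jo_j^2\lesssim b^2|D'|_2^2\lesssim M^{-2/m}|D|_2^2 .$$

Consequently $K^{-1}\sum_jD_j^2\asymp|D|_2^2$. By (5), each of $\mu_{j-2}$ and $\mu_j$ equals $D_j$ times a number in $[c,L]$, plus $O(o_j+\rho)$. Hence $\mu_{j-2}\mu_j\ge cD_j^2-C(o_j^2+\rho^2)$. Both claims follow by averaging. ∎

*Upper bound in Theorem 3.* Under $H_0$, the curve $Q$ lies in the band with probability at least $1-\beta/2$. By (5) and Lemma 3, $\mathbb E|T_n(Q)|\lesssim\rho^2$. A large $M_0$ therefore gives level $\beta$.

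Let $x_n$ be the half-width of the band. We have $\max(\lambda,\lambda_B)\le3\lambda/2$ and $h\ge\rho^{1/2}\ge n^{-1/(2\lambda+1/m)}$, so $x_n=o(h)$.

Under the alternative, write $q_\vartheta=\sum_l\vartheta_lg_l$. Let $q_{\vartheta^*}$ be the projection of $Q$ on $\mathcal Q$, and suppose that $\Delta=|Q-q_{\vartheta^*}|_2\ge M\rho$. For $\Delta\le R\le4x_n$, let $\mathcal C_R$ be the cube with center $\vartheta^*$ and side $2R$. Put $f(\vartheta)=T_n(q_\vartheta)-\bar T(q_\vartheta)$. We claim that

$$\mathbb E\sup_{\mathcal C_R}|f|\lesssim\rho R. \tag{10}$$

For $S\subset\{1,\ldots,d\}$, let $\partial_S$ denote one differentiation in each coordinate of $S$. Applying the fundamental theorem of calculus in each coordinate gives

$$\sup_{\mathcal C_R}|f|\le\sum_S(2R)^{|S|-d}\int_{\mathcal C_R}|\partial_Sf| .$$

For $S=\varnothing$, Lemmas 3 and 4 give $\mathbb E|f|\lesssim\rho R$ on the cube.

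For $S\neq\varnothing$, the product rule writes $h^{|S|}\partial_Sf$ as a sum of $2^{|S|}$ expressions of the form in Lemma 3. Each array is either the original score or a bounded multiple of $\Psi^{(l)}((q_\vartheta(t_i)-\cdot)/h)$ with $l\ge1$. The latter functions have means $O(h)$, and the former has $|\mu|\lesssim R\lesssim h$. The term for $S$ thus has expectation $O\{(R/h)^{|S|}\rho h\}=O(\rho R)$. This proves (10).

Suppose that the band covers $Q$ and that the test accepts because of $q_\vartheta$. Then $\Delta\le|Q-q_\vartheta|_2\le2x_n$. Take the smallest $R=2^j\Delta$, $j\ge0$, with $R\ge|Q-q_\vartheta|_2$. Then $\vartheta\in\mathcal C_R$ and $R\le4x_n$. Lemma 4 gives $|f(\vartheta)|\ge cR^2-M_0\rho^2\ge cR^2/2$ for large $M$. By (10), the probability of acceptance is at most

$$\beta/2+C\sum_{j\ge0}\frac{\rho}{2^j\Delta}\le\beta/2+C/M .\qquad∎$$

### 6.3. Lower bounds from Gaussian shifts

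We use the standard reduction to two mixtures [Ingster (1993), Tsybakov (2009)]. If two priors induce laws of the data at total variation distance less than $1-2\beta$, no test separates their supports with both errors at most $\beta$. An estimator whose error is less than half the distance between the supports would give such a test.

**Lemma 5.** *There is $c_0=c_0(\alpha,r)>0$ with the following properties. If $\sum_j|u_{ij}|/h_j\le c_0$, then (4) is well defined, and for $k\ge1$,*

$$\|X_i-X^*_{i,k}\|_p\lesssim\sum_jh_j^{1/p}\|u_{ij}-u^*_{ij}\|_p, \tag{11}$$

*where $u^*_{ij}$ is $u_{ij}$ with $\varepsilon_{i-k}$ replaced. If in addition*

$$\sum_j|\mathbb Eu_{ij}|\,h_j^{-r}\le c_0,\qquad\Big|\sum_j\mathbb Eu_{ij}\Big|\le c_0\min_jh_j, \tag{12}$$

*then (A2) holds with $Q(t_i)=-\sum_j\mathbb Eu_{ij}$.*

*Proof.* For small $c_0$, the function $F(\cdot\mid u)$ has slope in $[1/2,3/2]$ on $[-x_0,x_0]$ and equals $F_0$ elsewhere.

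Fix $u$ and $u^*$, and let $X^t=F^{-1}(U_i\mid u+t(u^*-u))$ for $0\le t\le1$. Implicit differentiation gives

$$|dX^t/dt|\le2\sum_j|u_j-u_j^*|\,\kappa(X^t/h_j).$$

Moreover, $\mathbb P(|X^t|\le x_0h_j)\le3x_0h_j$. Since $U_i$ is independent of the Gaussian innovations, Minkowski's inequality yields (11).

The marginal distribution function is $F_0(x)+\sum_j\mathbb Eu_{ij}\,\kappa(x/h_j)$. The first part of (12) bounds its Hölder norm. The second part ensures that every $\kappa(x/h_j)$ equals one at $x=-\sum_j\mathbb Eu_{ij}$, so this point is the quantile. The slope bound gives the rest of (A2) when $L_0\ge4/x_0$. ∎

For a given $\rho$, choose a time scale $N$, a spatial scale $h_0$ and an amplitude $A$ as follows.

| Range | $N$ | $h_0$ | $A$ |
|---|---|---|---|
| $a\ge a_*$ | $1$ | $1$ | $1$ |
| $1<a<a_*$ | $\lceil h^{-\theta}\rceil$ | $h$ | $h$ |
| $a\le1$ | $\lceil\rho^{-\tau}\rceil$ | $h$ | $\rho$ |

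Put $\sigma=A\sqrt N$. In all three cases,

$$\rho\le A\le h_0,\qquad\sigma^2\asymp\rho^{2-\lambda},\qquad h_0^{1/p}\sigma/N\asymp N^{-a},\qquad N\lesssim\rho^{-\lambda_T}\le\rho^{-\lambda}. \tag{13}$$

In the middle case, the last relation follows from $\lambda_T-\theta/r=(2-2/r)/a$. In that case also $\lambda-\theta/r=2-2/r\ge1$. Hence $N=o(\rho^{-\lambda+1/(2m)})$ whenever $a>1$.

Let $\nu$ be a function on $\mathbb R$ with $|\nu|\le\rho/\sigma$. Take $J=0$ in (4), with

$$u_{i0}=c_1A\sin\Big(N^{-1/2}\sum_{l=0}^{N-1}\xi_{i-l}\Big),\qquad\xi_i=Z_i+\nu(i/n). \tag{14}$$

By Lemma 5 and (13), conditions (A1) and (A2) hold for small $c_1$, and

$$Q(t)=-c_1e^{-1/2}A\sin\{\sqrt N\,\bar\nu(t)\},\qquad\bar\nu(t)=\frac1N\sum_{l=0}^{N-1}\nu(t-l/n).$$

Since $\sqrt N|\bar\nu|\le\rho/A\le1$, we have $|Q|\asymp\sigma|\bar\nu|$. The data are a function of $(\xi_i,U_i)$ that does not depend on $\nu$. It therefore suffices to bound distances between laws of $(\xi_i)$.

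*Lower bound in Theorem 1.* Take $\rho=n^{-1/\lambda}$, and compare $\nu\equiv0$ with $\nu\equiv c_2\rho/\sigma$. Both processes are stationary, and their quantiles differ by a multiple of $c_2\rho$. By (13), the Kullback–Leibler divergence is at most $(n+N)c_2^2\rho^2/\sigma^2\lesssim c_2^2$. Take $c_2$ small. ∎

*Proof of Proposition 1.* Since $h_0^{1+1/p}n^{-1/2}=n^{-a}$ and $\mathbb Eu_{i0}=0$, Lemma 5 shows that the process belongs to $\mathcal P_n$ and has marginal law $F_0$.

The sines at times $i$ and $j$ have covariance $e^{-1}\sinh(1-|i-j|/n)$. Their average is therefore symmetric and bounded, with variance bounded below. Hence $n^{-1}\sum_iu_{i0}\ge2ch_0$ with probability bounded below, for some $0<c\le x_0/2$.

Given the $Z_l$, the observations are independent. On this event, their empirical distribution function at $-ch_0$ has conditional mean at least $\alpha+ch_0$. Its conditional standard deviation is at most $n^{-1/2}=o(h_0)$. The sample quantile is then at most $-ch_0$ with conditional probability tending to one. ∎

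For curves, let $K=\lceil\rho^{-1/m}\rceil$. Fix a $\mathcal C^\infty$ function $0\le\varphi\le1$ that is supported in $(0,1/2)$ and equals $1$ on $[1/8,3/8]$. Put

$$\nu_j(t)=c_2(\rho/\sigma)\varphi(Kt-j),\qquad 0\le j<K.$$

Suppose that $N\le n/(8K)$ and $\nu=\sum_js_j\nu_j$ with $s_j\in\{-1,0,1\}$. Then (14) gives $Q=\sum_js_jQ_j$, where the $Q_j$ have disjoint supports of length at most $1/K$. Each $|Q_j|$ is of order $c_2\rho$ on an interval of length $1/(8K)$. The $l$th derivative of $Q$ is $O(c_2\rho K^l)$, so (A3) holds for small $c_2$. Finally,

$$E_j:=\sum_i\nu_j(t_i)^2\lesssim c_2^2\,n\rho^{\lambda+1/m}.$$

*First lower bound in Theorem 2.* Take $\rho=(\log n/n)^{1/(\lambda+1/m)}$, so that $N=o(n/K)$. Compare $\nu=0$ with the uniform prior on $\nu_0,\ldots,\nu_{K-1}$. The $\chi^2$ divergence is at most $K^{-1}\max_je^{E_j}$. It tends to zero for small $c_2$, because $E_j\lesssim c_2^2\log n$ and $\log K\asymp\log n$. Hence $R_n^B\gtrsim\rho$. ∎

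*First lower bound in Theorem 3.* Let $a>1$, which includes all cases with $\lambda-1/(2m)\ge\lambda_T$. Take $\rho=n^{-1/\{\lambda+1/(2m)\}}$, so that again $N=o(n/K)$. Compare $\nu=0$ with the prior given by independent random signs $s_j$. Since $E_j\lesssim c_2^2K^{-1/2}$, the $\chi^2$ divergence is

$$\prod_j\cosh E_j-1\le e^{Cc_2^4}-1 .$$

Also $|Q|_2\asymp c_2\rho$, while $\mathbb E(\int Qg_l)^2\lesssim\rho^2/K$. The distance from $Q$ to $\mathcal Q$ is thus of order $\rho$ with prior probability tending to one. Hence $R_n^T\gtrsim\rho$. ∎

### 6.4. Rare excursions

*Second lower bound in Theorem 2.* Take $\rho=\{n(\log n)^{3/\gamma}\}^{-1/(\lambda_B+1/m)}$, $K=\lceil\rho^{-1/m}\rceil$ and $k=n/K$. Then

$$\rho h^{1/p}K^{-1/p}\asymp\rho^{\gamma\lambda_B}\asymp k^{-\gamma}(\log n)^{-3}. \tag{15}$$

For $0\le j<K$, let $\Xi_j$ be the standardized sum of the $Z_l$ with $(j-1)k<l\le jk$. These variables are independent and standard normal. Choose $z$ with $\mathbb P(\Xi_j\ge z)=\pi:=K^{-1}\log n$. Then $z\asymp\sqrt{\log n}$ and $\mathbb P(|\Xi_j|>z-1/z)\lesssim\pi$.

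Let $\chi$ be the odd function that equals $0$ on $[0,z-1/z]$, equals $1$ on $[z,\infty)$ and is linear in between. Put $V_j=\chi(\Xi_j)$. Use (4) with $J=0$, $h_0=h$ and

$$u_{i0}=c_2\rho\sum_jV_j\,\varphi(Kt_i-j).$$

This process is causal and has $Q\equiv0$.

Replacing one innovation $Z$ by a copy $Z^*$ changes $V_j$ by at most $Czk^{-1/2}|Z-Z^*|$, and only on an event of probability $O(\pi)$. Split according to whether $|Z-Z^*|\le\log n$. The change then has $\mathcal L^p$ norm $O(k^{-1/2}K^{-1/p}\log^2n)$. Only lags up to $2k$ matter. By (11) and (15), $\delta_p(l)\lesssim k^{-a}/\log n$ at these lags, so (A1) holds.

For the $j$th alternative, replace $V_j$ by the constant $1$. This process also belongs to $\mathcal P_n$ for small $c_2$, and its curve is $-c_2\rho\,\varphi(K\cdot-j)$.

The data are a fixed function of $(V_j)$ and $(U_i)$. For the vector $(V_j)$, the uniform mixture of the alternatives has likelihood ratio $(K\pi)^{-1}\sum_jI\{V_j=1\}$. Its variance is at most $1/\log n$. Thus $R_n^B\gtrsim\rho$, and Theorem 2 is proved. ∎

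### 6.5. Noise that imitates a trend

*Second lower bound in Theorem 3.* It remains to treat the case $\lambda_T>\lambda-1/(2m)$. Take $\rho=n^{-1/(\lambda_T+1/m)}$ and $k=\rho^{-\lambda_T}=n\rho^{1/m}$, and keep $N,h_0,A,\sigma$ from the table. By (2) and (13),

$$h^{1/p}\rho^2/\sigma\asymp k^{-a},\qquad\rho^2\sqrt k/\sigma\lesssim\rho,\qquad N\lesssim k. \tag{16}$$

If $a<a_*$, let $J=0$. If $a\ge a_*$, let $J$ be the largest integer with $2^{Jm}\rho\le1$, and put $h_j=(2^{jm}\rho)^{1/r}$ for $1\le j\le J$. In both cases set $k_j=2^{-j}k$ and $\rho_j=2^{-jm}\rho$.

When $a\ge a_*$, we have $\lambda=2$ and $\lambda_T=\{2+1/(pr)\}/a\le2-1/(2p+1)$. Our assumption then forces $m<p+1/2\le apr$. Since $\sigma=1$, (16) gives

$$h_j^{1/p}\rho^2\asymp2^{jm/(pr)}k^{-a}\le k_j^{-a}\quad(1\le j\le J),\qquad h_0=1\asymp h_J. \tag{17}$$

Also $k_J\ge\rho^{1/m-\lambda_T}\ge1$ in this case.

*Step 1: a random trend and its covariance.* Let $s=\lceil m\rceil+2$. Let $\Lambda$ be the density of a sum of $2s$ independent uniform variables on $[-1/2,1/2]$. This B-spline is even, positive definite, supported on $[-s,s]$ and of class $\mathcal C^{2s-2}$. It satisfies the classical identities

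$$\sum_{l\in\mathbb Z}\Lambda(x-l)=1,\qquad\Lambda(x/2)=\sum_{|l|\le s}2^{1-2s}\binom{2s}{s+l}\Lambda(x-l).$$

In the second identity, the coefficients with even $l$ sum to one, and so do those with odd $l$.

Let $\Gamma_0,\ldots,\Gamma_J$ be independent centered stationary Gaussian processes on $\mathbb R$, independent of the innovations, with covariances $\rho_j^2\Lambda(x/k_j)$. Let $R$ be the covariance function of $\Gamma=\sum_j\Gamma_j$.

We split $R$ into causal pieces. Start with $R_0(x)=\rho^2\Lambda(x/k)$. For $j\ge1$, use the second identity to write

$$R_{j-1}(x)+\rho_j^2\Lambda(x/k_j)=\sum_{|l|\le3s}c_{jl}\Lambda(x/k_j-l).$$

Let $b_j$ be the part of this sum with $l\ge s$, and $R_j$ the part with $|l|<s$. By induction, $c_{jl}=c_{j,-l}$ and $0\le c_{jl}\le\sum_{i\le j}\rho_i^2\le2\rho^2$. Finally, let $b_0(x)$ equal $R_J(x)$ for $x>0$, $R_J(0)/2$ for $x=0$, and $0$ for $x<0$. With $b=\sum_{j=0}^Jb_j$, we obtain

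$$R(x)=b(x)+b(-x). \tag{18}$$

All the $b_j$ are bounded by $2\rho^2$. The support of $b_0$ lies in $[0,2sk_J]$, and that of $b_j$ lies in $[0,4sk_j]$ for $j\ge1$.

Define

$$B_j(x)=\rho_j^{-2}\sum_{l\ge s}c_{jl}\,\Gamma_j(x-lk_j)\quad(j\ge1),\qquad B_0=-\sum_{j\ge1}B_j .$$

Then

$$\operatorname{cov}\{B_j(x),\Gamma(x')\}=b_j(x-x'),\qquad j\ge1. \tag{19}$$

*Step 2: two Gaussian arrays with the same law.* Write $(b_j*Z)(i)=\sum_{l\ge0}b_j(l)Z_{i-l}$. For $0\le j\le J$, consider

$$\begin{aligned}\text{null:}\qquad y_j(i)&=\sigma^{-1}(b_j*Z)(i)+B_j(i)+I\{j=0\}\,\sigma Z_i,\\ \text{alternative:}\qquad y_j(i)&=\sigma^{-1}(b_j*Z')(i)+B_j(i)+I\{j=0\}\,\{\sigma Z_i+\Gamma(i)\}.\end{aligned}$$

We compare their covariances in the coordinates $y=\sum_jy_j$ and $y_1,\ldots,y_J$. Under the null, $y=\sigma Z+\sigma^{-1}b*Z$. Under the alternative, $y=\sigma Z+\sigma^{-1}b*Z'+\Gamma$.

The covariances among $y_1,\ldots,y_J$ agree, and so do all terms that contain $\sigma^2$ or $\sigma^{-2}$. For $j\ge1$, the remaining term of $\operatorname{cov}\{y_j(i),y(i')\}$ is $b_j(i-i')$ in both cases, by (19). The remaining term of $\operatorname{cov}\{y(i),y(i')\}$ is $R(i-i')$ in both cases, by (18). The two centered Gaussian arrays therefore have the same law.

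*Step 3: embedding in $\mathcal P_n$.* Treat the $\Gamma_j$ as parameters drawn from a prior, and condition on them. Let $\eta=(\log n)^{-2}$ and

$$\bar y_j(i)=\frac\eta N\sum_{l=0}^{N-1}y_j(i-l).$$

Write $\bar y_j(i)$ as its conditional mean plus a centered Gaussian part. Define $u_{ij}$ by truncating the centered part at $\pm c_0h_j/(2J+2)$. By symmetry, this leaves the mean unchanged. Generate the data by (4).

Each $\Gamma_j$ is a rescaled copy of a fixed stationary Gaussian process with $\lceil m\rceil$ continuous derivatives. Apply Gaussian concentration for suprema on unit intervals, followed by a union bound. With prior probability tending to one,

$$\sup_{|x|\le2n}|\Gamma_j^{(l)}(x)|\le C\rho_jk_j^{-l}\sqrt{\log n},\qquad0\le j\le J,\quad0\le l\le\lceil m\rceil. \tag{20}$$

We check (A1)–(A3) on this event. Off it, the data may be defined arbitrarily.

By (20), $|B_j|\lesssim h_j^r\sqrt{\log n}$ for every $j$, and $|\Gamma|\lesssim\rho\sqrt{\log n}$. Since $J=O(\log n)$ and $\eta(\log n)^{3/2}\to0$, all conditions of Lemma 5 hold. This gives (A2), with $Q\equiv0$ under the null and

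$$Q(t)=-\frac\eta N\sum_{l=0}^{N-1}\Gamma(nt-l) \tag{21}$$

under the alternative.

Because $n/k_j=\rho_j^{-1/m}$, (20) shows that each $\Gamma_j(n\cdot-l)$ lies in $\mathcal H(m,C\sqrt{\log n})$. Summing over $j$ and multiplying by $\eta$ gives (A3).

For (A1), note that truncation is a contraction. The term $\sigma Z$ contributes $O(\eta h_0^{1/p}\sigma/N)=O(\eta N^{-a})$ to (11), and only at lags below $N$. The filter $b_j$ contributes $O(\eta h_j^{1/p}\rho^2/\sigma)$, and only at lags $O(k_j)$, or $O(k_J)$ when $j=0$. By (16) and (17),

$$\delta_p(l)\lesssim\eta(J+1)\,l^{-a}=o(1)\,l^{-a}.$$

*Step 4: conclusion.* By (13) and (16), the centered part of $\bar y_j(i)$ has standard deviation at most $C\eta(A\,I\{j=0\}+\rho)\lesssim\eta h_j$. The truncation level is at least $ch_j/\log n$. The probability that any truncation occurs is thus at most $Cn(J+1)e^{-c\log^2n}$, which tends to zero. By Step 2, the two mixture laws of the data are at total variation distance $o(1)$.

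Under the prior, (21) is a stationary Gaussian process whose range of dependence is $O(k/n)=o(1)$. Its variance $V$ is of order $\eta^2\rho^2$, because $R\ge0$, $R(x)\asymp\rho^2$ for $|x|\le k$, and $N\lesssim k$. By Chebyshev's inequality, $|Q|_2^2/V\to1$ and $(\int Qg_l)^2/V\to0$ in probability. The distance from $Q$ to $\mathcal Q$ therefore exceeds $c\eta\rho$ with prior probability tending to one. Hence $R_n^T\gtrsim\rho/\log^2n$, and Theorem 3 is proved. ∎
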